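\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stability of Blended Adaptive Mesh Refinement]
{Stability of the Blended Berger--Oliger Adaptive Mesh Refinement Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

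\begin{abstract}
Berger--Oliger adaptive mesh refinement (AMR) has been used for four
decades without a stability proof for high-order schemes in several
dimensions. We consider symmetric hyperbolic systems in any dimension
and dissipative explicit schemes of any order, on a fixed number of
levels coupled by injection, Lagrange interpolation and subcycling. We
prove that \emph{blending} the coarse and fine updates across a layer
makes the method stable, for refined regions of any shape that may
change at every step. For scalar equations, and for systems with
Kreiss--Oliger dissipation, a fixed number of cells in the layer is
enough. Convergence at full order follows, also for smooth solutions of
quasilinear systems. Without blending the statement is false.
\end{abstract}

\maketitle

\section{Introduction}

The adaptive mesh refinement (AMR) method of Berger and Oliger
\cite{BO} covers the poorly resolved parts of a hyperbolic problem with
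successively finer Cartesian patches. Each level runs the same explicit
scheme with its own time step (subcycling), the levels exchange data by
interpolation and injection, and the patches are rebuilt as the
solution moves (regridding). Methods of this type are standard in gas
dynamics and numerical relativity \cite{BC,SHH}. Their stability theory
rests on the normal mode analysis \cite{GKS} of a fixed interface in 1D,
carried out for schemes such as Lax--Wendroff in \cite{Ci,Be}.
Dissipation alone does not guarantee that an interface is stable
\cite{Tr}, and several high-order variants have unstable modes
\cite{LLR}. To our knowledge, the stability of a high-order
Berger--Oliger method in more than one dimension has been an open
problem, even for fixed patches.

Proofs are available for other couplings. Monotone schemes can be
subcycled \cite{OS}, and multiresolution schemes can be compared with a
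contractive scheme on the finest grid \cite{CKMP}. Energy estimates hold
for specially designed interface equations \cite{CFJ,PS,KW} and for
Galerkin methods with local time steps \cite{GMS,DGSW}. These arguments
use a contraction property or a variational structure that interpolation
and injection do not preserve. For the related problem of overset grids,
the recent paper \cite{GLWN} proves energy stability in 1D and leaves
the multi-dimensional case open.

Transition zones between grids have long been used in computations
\cite{Da,Mo}. We analyze them with an idea from atomistic-to-continuum
coupling. Li, Luskin and Ortner \cite{LLO} showed that a non-variational
coupling of two stable force operators becomes positive definite when the
sharp switch is replaced by a convex combination with a slowly varying
weight. The error terms are commutators with the weight, they involve
only the difference of the two operators, and they can be absorbed. An
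AMR step is a coupling of the same kind, between one coarse step and two
fine steps. Blending these two updates gives the method studied here,
which we call B-AMR.

Our main result, Theorem \ref{th:main}, states that B-AMR is stable. It
goes beyond the analyses \cite{Ci,Be} in three respects. First, it
covers variable coefficient systems in any dimension, schemes of any
order, and any fixed number of subcycled levels. Second, the patches may
have any shape and may be chosen anew at every step, so that the result
applies to every refinement criterion. Third, it bounds the global error
by the local truncation errors, which is the premise of the refinement
criterion in \cite{BO}. For a scheme of order $2r-1$ and coarse mesh
size $h$, a blending layer of $h^{-1/(2r)}$ cells always suffices. For
scalar equations and for Kreiss--Oliger dissipation, a number of cells
independent of $h$ suffices.

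Besides the idea of \cite{LLO}, the proof borrows the separate treatment
of smooth and oscillatory modes from Kreiss's theory of dissipative
schemes \cite{Kr}, and the representation on the finest grid from Harten
\cite{Ha}. As in Lu and Ming's analysis of force-based coupling
\cite{LM}, we work in a stronger norm than the natural energy norm. The
multiplier we use is the classical one for equations in non-divergence
form. Injection and interpolation, which are not contractions in
$\ell^2$, are controlled through the positivity of the symbol of Lagrange
interpolation \cite{DD,Dau}.

In Section \ref{sec:op} we define the B-AMR operator and isolate the
commutators caused by blending. In Section \ref{sec:stab} we prove
stability and convergence, and give an unstable example with sharp
interfaces.

\section{Analysis of the B-AMR Operator}\label{sec:op}

\subsection{Notation}
We fix the finest level $L\ge1$, a mesh ratio $\lambda>0$ and a final
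time $t_*$. For $0<h\le1$ and $0\le\ell\le L$ we set
\[
h_\ell:=2^{-\ell}h,\qquad k_\ell:=\lambda h_\ell,\qquad k:=k_0,\qquad
\Lat_\ell:=h_\ell\Z^d .
\]
A \emph{grid function} is a vector-valued function on $\Lat_L$ with
finite norm $\|u\|^2:=h_L^d\sum_x|u(x)|^2$. We write $\nabla^su$ for the
collection of its undivided forward differences of order $s$. For
functions on $\R^d$, $\la\cdot,\cdot\ra$ is the $L^2$ inner product, and
\[
\|\psi\|_s^2:=\la(1-\Delta)^s\psi,\psi\ra,\qquad
[\psi]_s:=\|\psi\|_s+h^d\|\psi\|_{s+d}.
\]
A continuous function and its restriction to $\Lat_L$ have the same
name. The symbol $O(\rho)$ denotes a grid function of norm at most
$C\rho$. Constants $c,C>0$ may depend on the equation, the scheme, the
interpolation, $L$ and $t_*$. They never depend on $h$, on the blending
functions, or on the parameters $K$ and $\eps$ introduced below. We write
$C_\eps$ when dependence on $\eps$ is allowed.

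Fourier modes are written as $e^{i\xi\cdot x/h}$, so that on $\Lat_L$
the frequency $\xi$ is defined modulo $2^{L+1}\pi\Z^d$. We fix a smooth
even function $\varphi:\R^d\to[0,1]$ with $\varphi=1$ for $|\xi|\le1$
and $\varphi=0$ for $|\xi|\ge2$. For $\eps\le1$, let $\Pi_\eps$ be the
Fourier multiplier with symbol $\varphi(\xi/\eps)$, on $\Lat_L$ or on
$\R^d$. A grid function $V$ with spectrum in $\{|\xi|\le2\}$ is
identified with its band-limited interpolant, so that $\|V\|=\|V\|_0$.
If, in addition, the spectrum lies in $\{|\xi|\le4\eps\}$ and
$h\le\eps\le1$, then
\begin{equation}\label{eq:bern}
\|V\|_{s+1}\le C\eps h^{-1}\|V\|_s\quad\text{and}\quad
[V]_s\le C\|V\|_s .
\end{equation}
Standard sampling and commutator inequalities are collected in Section
\ref{sec:app}.

\subsection{The single-grid scheme and the grid transfers}
We consider the system
\begin{equation}\label{eq:pde}
\partial_tu+\A u=0,\qquad \A:=\sum_{j=1}^dA_j(x,t)\partial_j+B(x,t),
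\end{equation}
on $\R^d\times[0,t_*]$. The matrices $A_j,B$ are real and smooth, they
are bounded together with all derivatives, and the $A_j$ are symmetric.
We put $A(x,t,\xi):=\sum_j\xi_jA_j(x,t)$ and denote the solution
operator, which is bounded on every $H^s$, by $E(t',t)$.

One step of the single-grid scheme with mesh size $\eta$, from time $t$
to $t+\lambda\eta$, is
\[
(S(\eta,t)v)(x):=\sum_{|m|\le m_0}C_m(x,t,\eta)\,v(x+m\eta).
\]
The real matrices $C_m$ are smooth and bounded together with all
derivatives, up to $\eta=0$. The symbol of the scheme is
$\hat S(x,t,\xi):=\sum_mC_m(x,t,0)e^{im\cdot\xi}$. We assume, for some
integer $r\ge1$, that the scheme is accurate of order $2r-1$ and
dissipative of order $2r$:
\begin{itemize}
\item[(S1)] For smooth $\psi$, the Taylor expansions in $\eta$ of
$S(\eta,t)\psi$ and $E(t+\lambda\eta,t)\psi$ agree up to and including
the term $\eta^{2r-1}$.
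\item[(S2)] In the Euclidean operator norm,
$|\hat S(x,t,\xi)|\le1-c|\xi|^{2r}$ for $\xi\in[-\pi,\pi]^d$.
\end{itemize}
By (S1) and Taylor's formula there is a differential operator $Q(t)$ of
order at most $2r$ such that
\begin{equation}\label{eq:Q}
\|S(\eta,t)\psi-E(t+\lambda\eta,t)\psi+\lambda\eta^{2r}Q(t)\psi\|_s
\le C\eta^{2r+1}\|\psi\|_{s+2r+1}.
\end{equation}
Let $q(x,t,\xi)$ be the part of its symbol of degree $2r$. Comparing the
highest derivatives in the two expansions gives
$\hat S=e^{-i\lambda A}-\lambda q+O(|\xi|^{2r+1})$. Hence (S2) implies
\begin{equation}\label{eq:ell}
v\cdot q(x,t,\xi)v\ge c|\xi|^{2r}|v|^2 .
\end{equation}
We will use the abbreviations
\[
a:=h^{2r-1},\qquad X(V):=a\|V\|_{2r},\qquad
\N(u):=\|\nabla^{2r}u\|+h^{2r}\|u\| .
\]

Injection $R_\ell$ is the restriction of a grid function to $\Lat_\ell$.
Interpolation $I_\ell$ from $\Lat_\ell$ to $\Lat_{\ell+1}$ is the tensor
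product of the following 1D rule: values on $\Lat_\ell$ are kept, and
midpoint values are computed by Lagrange interpolation at the $2b$
nearest points. We assume $b\ge r+1$, and set
$P_\ell:=I_{L-1}\cdots I_\ell$ and $P_L:=I$.

In 1D, $I_\ell$ maps the mode $e^{i\omega x}$ to
$w(\vartheta)e^{i\omega x}+w(\vartheta+\pi)e^{i(\omega+\pi/h_{\ell+1})x}$,
where $\vartheta=\omega h_{\ell+1}$ and
\[
w(\vartheta)=\cos^{2b}(\vartheta/2)\sum_{j=0}^{b-1}\binom{b-1+j}{j}
\sin^{2j}(\vartheta/2)\ge0,\qquad w(\vartheta)+w(\vartheta+\pi)=1;
\]
see \cite{DD} and \cite[Ch.~6]{Dau}. Therefore, in any dimension,
\begin{itemize}
\item[(P)] $P_\ell$ maps a Fourier mode on $\Lat_\ell$ to a convex
combination of those modes on $\Lat_L$ that agree with it on $\Lat_\ell$.
\end{itemize}

\subsection{The Blended AMR Operator}
A \emph{blending function of width} $K\ge1$ is a map
$\beta:\R^d\to[0,1]$ with Lipschitz constant at most $1/(Kh)$. If
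$\Omega$ is any set marked for refinement, one may take
$\beta=\max\{0,1-\operatorname{dist}(\cdot,\Omega)/(Kh)\}$.

A grid function $u$ is determined by its values $R_{\ell+1}u$ together
with its \emph{details} $d_ju:=R_{j+1}u-I_jR_ju$, $\ell<j<L$. Level $j+1$
has to be stored only where $d_ju\ne0$. We define $\B_\ell$ to be the
operator that multiplies these values and details by $\beta$,
\[
\B_\ell u:=P_{\ell+1}(\beta R_{\ell+1}u)
+\sum_{j=\ell+1}^{L-1}P_{j+1}(\beta\,d_ju).
\]
The sum telescopes to $u$ when $\beta\equiv1$. Commuting $\beta$ with
the $P_j$ therefore gives
\begin{equation}\label{eq:B}
\|\B_\ell-\beta\|\le CK^{-1}.
\end{equation}

Let $G_\ell:=P_\ell S(h_\ell,t)R_\ell$. A \emph{B-AMR step of level}
$\ell$, from time $t$ to $t+k_\ell$, is defined recursively by
\begin{equation}\label{eq:T}
T_L:=G_L,\qquad T_\ell:=(I-\B_\ell)G_\ell+\B_\ell\,T''T',
\end{equation}
where $T'$ and $T''$ are steps of level $\ell+1$ starting at $t$ and
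$t+k_{\ell+1}$. Every step in the recursion has its own blending
function of width $K$, and we assume no relation between these
functions. The B-AMR method is the iteration of steps of level $0$.

In algorithmic terms, \eqref{eq:T} takes one step on level $\ell$ and
two on level $\ell+1$. It then replaces the result $u_f$ on level
$\ell+1$ by $\beta u_f+(1-\beta)I_\ell u_c$, where $u_c$ is the result
on level $\ell$, and injects. If $\beta=1$ near the finer patches, these
are left as they are. The fine steps are needed only on
$\operatorname{supp}\beta$, so they can be computed on a patch that
extends a fixed number of cells further. New fine points are filled by
interpolation. If $\beta$ is instead an indicator function, \eqref{eq:T}
is a Berger--Oliger method with tapered patch boundaries, in the sense
of \cite{LLR}.

\subsection{Expansion of the B-AMR Operator}
We first consider steps in which every blending function is $0$ or $1$
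identically. A \emph{word of level} $\ell$ is either $G_\ell$ or, if
$\ell<L$, a product $W''W'$ of two consecutive words of level $\ell+1$.
For each starting time there are finitely many words. They have bounded
coefficients and stencils of radius $Ch$. We define
$\nu_{G_\ell}:=2^{-2r\ell}$ and $\nu_{W''W'}:=\nu_{W''}+\nu_{W'}$, so
that $2^{-(2r-1)L}\le\nu_W\le1$ for all words of level $0$.

\begin{lemma}\label{lem:word}
Let $W,\tilde W$ be words of level $\ell$ starting at time $t$. Then,
for smooth $\psi$ and all grid functions $u$,
\begin{align}
W\psi&=E(t+k_\ell,t)\psi-ka\,\nu_WQ(t)\psi
+O\big(h^{2r+1}[\psi]_{2r+1}\big),\label{eq:word}\\
\|(W-\tilde W)u\|&\le C\N(u).\label{eq:diff}
\end{align}
\end{lemma}
\begin{proof}
The operator $P_\ell R_\ell$ reproduces polynomials of degree $2r+1$.
For $W=G_\ell$, \eqref{eq:word} thus follows from \eqref{eq:Q}, Lemma
\ref{lem:samp} and $\lambda h_\ell^{2r}=ka\,2^{-2r\ell}$.

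For $W=W''W'$ we use induction. We apply \eqref{eq:word} to $W'\psi$,
and then to $W''\psi'$ with $\psi':=E(t+k_{\ell+1},t)\psi$. The result
follows because
\[
Q(t+k_{\ell+1})\psi'=Q(t)\psi+O(h[\psi]_{2r+1})\quad\text{and}\quad
W''Q(t)\psi=Q(t)\psi+O(h[\psi]_{2r+1}).
\]
The second relation holds by Lemma \ref{lem:samp}, since $W''$
reproduces constants up to a relative error $Ch$.

For \eqref{eq:diff}, let $V:=\Pi_1u$. By Plancherel's theorem,
$\|u-V\|+h^{2r}\|V\|_{2r}\le C\N(u)$. Now use the boundedness of the
words on $u-V$, and \eqref{eq:word} with \eqref{eq:bern} on $V$.
\end{proof}

The next lemma takes the place of the divergence form in \cite{LLO}. The
error caused by blending is small, and it is controlled by the highest
differences of $u$.

\begin{lemma}\label{lem:exp}
Every B-AMR step $T$ of level $\ell$ can be written as
\begin{equation}\label{eq:exp}
T=\sum_W\gamma_WW+\Rem,\qquad \|\Rem u\|\le CK^{-1}\N(u).
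\end{equation}
The sum is over the words of level $\ell$. The functions
$\gamma_W:\R^d\to[0,1]$ add up to one and have Lipschitz constants at
most $C/(Kh)$.
\end{lemma}
\begin{proof}
The case $\ell=L$ is trivial. Suppose that $T'$ and $T''$ have this
form, and let $W_0'$ be the word of level $\ell+1$ that consists of
factors $G_L$ only. By \eqref{eq:diff}, $T'u=W_0'u+O(\N(u))$. The
discrete product rule and the inequality
$h^j\|\nabla^{2r-j}u\|\le C\N(u)$ give $\N(G_Lu)\le C\N(u)$. Since also
$\N(v)\le C\|v\|$, we obtain $\N(T'u)\le C\N(u)$.

Because $\sum_{W'}\gamma'_{W'}=1$, we have
$\sum_{W'}[W'',\gamma'_{W'}]=0$, and hence
\begin{align*}
T''T'u={}&\sum_{W'',W'}\gamma''_{W''}\gamma'_{W'}W''W'u
+\sum_{W'',W'}\gamma''_{W''}[W'',\gamma'_{W'}](W'-W_0')u\\
&+\sum_{W''}\gamma''_{W''}W''\Rem'u+\Rem''T'u .
\end{align*}
The commutators have norm at most $C/K$, so the last three terms are
$O(K^{-1}\N(u))$. In particular $(T''T'-G_\ell)u=O(\N(u))$. By
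\eqref{eq:B} we may then replace $\B_\ell$ by $\beta$ in
$T=G_\ell+\B_\ell(T''T'-G_\ell)$, at the cost of another term
$O(K^{-1}\N(u))$. This proves \eqref{eq:exp} with
$\gamma_{G_\ell}=1-\beta$ and
$\gamma_{W''W'}=\beta\gamma''_{W''}\gamma'_{W'}$.
\end{proof}

For a step of level $0$ we define the \emph{blended dissipation
coefficient} $\nu:=\sum_W\gamma_W\nu_W$. It takes values in
$[2^{-(2r-1)L},1]$ and has Lipschitz constant at most $C/(Kh)$.

Injection confuses the frequencies $\xi$ and $\xi+2\pi m$. For this
reason we also need the multiplier $\Pi_\eps^\sharp$ with the periodic
symbol $\sum_{m\in\Z^d}\varphi((\xi+2\pi m)/\eps)$.

\begin{lemma}\label{lem:low}
Let $h\le\eps\le1/4$ and $K\ge1/\eps$, and let $T$ be a step of level
$0$ starting at time $t$.
\begin{itemize}
\item[(i)] For every grid function $u$,
\[
\|[\Pi^\sharp_\eps,T]u\|\le C_\eps\big(K^{-1}\N(u)+h\|u\|\big).
\]
\item[(ii)] Let $V$ have spectrum in $\{|\xi|\le2\eps\}$, and set
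$E:=E(t+k,t)$, $\tilde V:=\Pi_{2\eps}EV$ and $g:=\Pi_{2\eps}Q(t)V$. Then
\begin{gather}
\|EV-\tilde V\|_s+ka\|Q(t)V-g\|_s\le Ck\|V\|_s,\label{eq:proj}\\
TV=\tilde V-ka\,\nu g+O\big(k\eps X(V)+k\|V\|\big).\label{eq:low}
\end{gather}
\end{itemize}
\end{lemma}
\begin{proof}
{\it (i)} The symbol of $\Pi_\eps^\sharp$ is smooth and $2\pi$-periodic.
Hence $\Pi_\eps^\sharp=\sum_mc_m\tau_m$, where $\tau_m$ is the
translation by $mh$ and $\sum_m|m||c_m|\le C_\eps$. These translations
commute with all injections and interpolations. It follows that
$\|[\Pi_\eps^\sharp,W]\|\le C_\eps h$ and
$\|[\Pi_\eps^\sharp,\gamma_W]\|\le C_\eps/K$. We fix one word $W_0$ and
write $T=W_0+\sum_W\gamma_W(W-W_0)+\Rem$. The claim now follows from
\eqref{eq:diff}, \eqref{eq:exp} and $\N(\Pi_\eps^\sharp u)\le\N(u)$.

{\it (ii)} Since $\Pi_{2\eps}V=V$, we have $EV-\tilde V=[E,\Pi_{2\eps}]V$
and $QV-g=[Q,\Pi_{2\eps}]V$. Lemma \ref{lem:fried} gives
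\eqref{eq:proj}, because $a\|V\|_{s+2r-1}\le C\|V\|_s$ by
\eqref{eq:bern}. Lemmas \ref{lem:word} and \ref{lem:exp} give
\[
TV=EV-ka\,\nu QV+O\big(h^{2r+1}\|V\|_{2r+1}+K^{-1}h^{2r}\|V\|_{2r}\big),
\]
and the remainder is $O(k\eps X(V))$. By \eqref{eq:proj} with $s=0,d$
and Lemma \ref{lem:samp}, replacing $EV$ and $QV$ by $\tilde V$ and $g$
adds a term $O(k\|V\|)$.
\end{proof}

\section{Stability of the B-AMR Operator}\label{sec:stab}

In this section, $\T_n$ denotes an arbitrary step of level $0$ and width
$K$ that starts at $t_n:=nk$.

\subsection{Bounds on the oscillatory modes}
Injection and interpolation can increase the $\ell^2$-norm by a fixed
factor at every step. However, by (P), they cannot increase the sum of
the moduli of the Fourier coefficients. Blending allows us to use this
fact locally.

\begin{lemma}\label{lem:damp}
Let $\Xi$ be a Fourier multiplier on $\Lat_L$ whose symbol is smooth,
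takes values in $[0,1]$, vanishes near $\xi=0$, and does not depend on
$h$. There exist $K_\Xi$ and $C_\Xi$ such that, if $K\ge K_\Xi$ and
$h\le1/K_\Xi$, then every solution of $v^{n+1}=\Xi\T_n\Xi v^n+g^n$
satisfies
\[
\sum_{n\le N}\|v^n\|^2\le C_\Xi\Big(\|v^0\|^2+\sum_{n<N}\|g^n\|^2\Big).
\]
\end{lemma}
\begin{proof}
{\it Step 1: frozen coefficients.} Fix a point $x_0$. We replace
$C_m(x,t,h_\ell)$ by $C_m(x_0,t,0)$ in all words. For
$\theta\in[-\pi,\pi]^d$, the frozen words leave invariant the space of
functions
\[
v=\sum_{m\in(\Z/2^L\Z)^d}v_m\,e^{i(\theta+2\pi m)\cdot x/h},
\qquad\text{which we norm by}\quad |v|_1:=\sum_m|v_m| .
\]
In $G_\ell=P_\ell SR_\ell$, injection adds the amplitudes whose indices
agree modulo $2^\ell$. The scheme multiplies the sum by
$\hat S(x_0,t,2^{-\ell}(\theta+2\pi m))$. By (P), interpolation
redistributes the result with nonnegative weights that add up to one.
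The distance from $2^{-\ell}(\theta+2\pi m)$ to $2\pi\Z^d$ is at least
$2^{-L}|\theta|$, so (S2) gives
\begin{equation}\label{eq:l1}
|G_\ell v|_1\le(1-c|\theta|^{2r})|v|_1 .
\end{equation}

For $\theta=0$ we use the seminorm $|v|_1':=\sum_{m\ne0}|v_m|$. Modes
with $m\equiv0$ modulo $2^\ell$ are mapped to constants. All others are
damped by a factor $1-c$. Thus $|G_\ell v|_1'\le(1-c)|v|_1'$. The symbol
of $\Xi$ vanishes at $0$, and so $|\Xi W\Xi v|_1\le(1-c)|v|_1$ for every
word $W$. The matrices involved are Lipschitz in $\theta$, uniformly in
$x_0$ and $t$, so this persists for small $\theta$ with $c/2$ in place
of $c$.

Together with \eqref{eq:l1} we obtain $\rho<1$ such that
$|\Xi W\Xi v|_1\le\rho|v|_1$ for all $\theta$, $x_0$ and $W$. The same
bound holds with $W$ replaced by the frozen step
$\sum_W\gamma_W(x_0)W$, by convexity. The norm $|\cdot|_1$ is equivalent
to the Euclidean norm, with constant $2^{Ld/2}$. By Plancherel's
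theorem, a product of $n_0$ frozen operators $\Xi\T_n\Xi$ has
$\ell^2$-norm at most $2^{Ld/2}\rho^{n_0}$. We fix $n_0$ so that this is
at most $1/4$.

{\it Step 2: localization.} For $\varrho\ge1$, choose functions $\chi_i$
supported in balls of radius $\varrho h$ about points $x_i$, such that
\[
\sum_i\chi_i^2=1,\qquad
\sum_i|\chi_i(x)-\chi_i(x')|^2\le C|x-x'|^2/(\varrho h)^2 .
\]
The map $\mathcal Xv:=(\chi_iv)_i$ is an isometry. For $F=\T_n$, let
$F_i$ be the step frozen at $x_i$; for $F=\Xi$, let $F_i:=\Xi$. We write
$\chi_iF-F_i\chi_i=\chi_i(F-F_i)+[\chi_i,F_i]$. On
$\operatorname{supp}\chi_i$, the coefficients of $\sum_W\gamma_WW$
differ from the frozen ones by at most $C\varrho(K^{-1}+h)$, and
$\|\Rem\|\le C/K$. The commutators are bounded by Schur's test, since
the kernels of the $F_i$ decay rapidly on the scale $h$. Hence
\[
\|\mathcal XF-\operatorname{diag}(F_i)\,\mathcal X\|
\le C_\Xi\big(\varrho^{-1}+\varrho K^{-1}+\varrho h\big).
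\]
We move $\mathcal X$ through the $3n_0$ factors of a product of $n_0$
operators $\Xi\T_n\Xi$. Choosing first $\varrho$ and then $K_\Xi$ large,
we find that the product has norm at most $1/2$. Longer products
therefore decay geometrically, and the claim follows from Duhamel's
formula and Young's inequality for convolutions.
\end{proof}

\subsection{Positivity of the blended dissipation}
By \eqref{eq:low}, smooth modes are damped by the operator $\nu Q$. Like
the blended force operator of \cite{LLO}, it is not in divergence form.
We show that it is positive under either of the following conditions:
\begin{itemize}
\item[(a)] $q(x,t,\xi)$ is symmetric and commutes with $A(x,t,\xi)$;
\item[(b)] $K\ge h^{-1/(2r)}$.
\end{itemize}

\begin{remark}\label{rem:ex}
Condition (a) always holds for scalar equations. For systems, take
central differences of order $2r$, Kreiss--Oliger dissipation
$\sigma\eta^{2r-1}\sum_j(-D_j^+D_j^-)^r$ with any $\sigma>0$, and an
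explicit Runge--Kutta method of order at least $2r-1$. Suppose that its
stability function $\mathsf R$ satisfies $|\mathsf R(iy)|\le1$ for small
real $y$. This holds for the classical methods of orders three and four,
and for extrapolated Euler methods of any order divisible by four. Then
$|\mathsf R(z)|\le1-c|\operatorname{Re}z|$ for small $z$ in the left
half plane. Since $\hat S$ is $\mathsf R$ applied to a normal matrix,
(S2) holds for small $\lambda$. Moreover, $q$ is the sum of
$\sigma\sum_j\xi_j^{2r}I$ and a multiple of $A^{2r}$, so (a) holds.
Condition (b) covers all other schemes that satisfy (S1) and (S2),
including those with matrix-valued upwind dissipation. \hfill\qed
\end{remark}

\begin{lemma}\label{lem:pos}
Assume {\rm(a)} or {\rm(b)}. There is a symmetric differential operator
$M(t)$ of order $2r$, smooth in $t$ and independent of the blending
functions, with the following properties. The form
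$\la M\psi,\psi\ra$ is equivalent to $\|\psi\|_r^2$. Along solutions of
\eqref{eq:pde}, its time derivative is at most $C\|\psi\|_r^2$. Finally,
\begin{equation}\label{eq:pos}
a^2\la\nu QV,MV\ra\ge cX(V)^2-C\|V\|_0^2\qquad\forall V\in H^{2r}.
\end{equation}
\end{lemma}
\begin{proof}
In case (a), let $M:=\frac12(Q+Q^*)+C_0$. By \eqref{eq:ell} and
G{\aa}rding's inequality, its form is equivalent to $\|\psi\|_r^2$ for
large $C_0$. The symbol of degree $2r+1$ of $M\A+\A^*M$ is
$i(qA-Aq)=0$, which gives the bound on the time derivative. Since $M-Q$
has order at most $2r-1$ and $\nu\ge c$,
\[
\la\nu QV,MV\ra\ge c\|MV\|_0^2-C\|V\|_{2r-1}\|V\|_{2r}.
\]
Ellipticity and interpolation yield \eqref{eq:pos}.

In case (b), let $M:=(1-\Delta)^r$. The first two properties are clear.
For the third we commute the weight through the operators, as in
\cite{LLO}. Put $\delta:=a^{1/(2r)}$, so that (b) reads $Kh\ge\delta$.
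For small $\kappa>0$, let $\zeta$ be a mollification of $\sqrt\nu$ on
the scale $\kappa\delta$. Then
\[
c\le\zeta\le1,\qquad|\zeta^2-\nu|\le C\kappa,\qquad
|\partial^\alpha\zeta|\le C_\kappa\delta^{-|\alpha|}.
\]
The product rule and interpolation give
\[
\|[Q,\zeta]V\|_0+\|[M,\zeta]V\|_0
\le C_\kappa\sum_{j=1}^{2r}\delta^{-j}\|V\|_{2r-j}
\le\kappa\|V\|_{2r}+C_\kappa\delta^{-2r}\|V\|_0 .
\]
By \eqref{eq:ell} and G{\aa}rding's inequality for $MQ$,
\[
\la Q(\zeta V),M(\zeta V)\ra\ge c\|M(\zeta V)\|_0^2-C\|V\|_0^2 .
\]
Combining these estimates with $\|\zeta MV\|_0\ge c\|V\|_{2r}$, we
obtain
\[
\la\nu QV,MV\ra\ge(c-C\kappa)\|V\|_{2r}^2-C_\kappa\delta^{-4r}\|V\|_0^2 .
\]
We fix $\kappa$ small and multiply by $a^2=\delta^{4r}$.
\end{proof}

\subsection{Bounds on the smooth modes}
We define the energy
\[
\E_t(V):=\|V\|_0^2+a\la M(t)V,V\ra .
\]
It does not involve the blending functions. This is the reason why
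regridding can be arbitrary.

\begin{lemma}\label{lem:macro}
Assume {\rm(a)} or {\rm(b)}. There is $\eps_0\in(0,1/4]$ such that the
following holds for $h\le\eps\le\eps_0$ and $K\ge1/\eps$. If $V$ and
$V^+$ have spectrum in $\{|\xi|\le2\eps\}$ and $V^+=\T_nV+kF$, then
\[
\E_{t_{n+1}}(V^+)+ckX(V)^2\le(1+Ck)\E_{t_n}(V)+Ck\|F\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\tilde V$ and $g$ be as in Lemma \ref{lem:low}, and set
\[
D:=V^+-\tilde V,\qquad X:=X(V),\qquad\Theta:=\eps X+\|V\|+\|F\| .
\]
By \eqref{eq:low}, $\|D+ka\nu g\|\le Ck\Theta$, and hence
$\|D\|\le Ck(X+\Theta)$. Both $D$ and $g$ have spectrum in
$\{|\xi|\le4\eps\}$. By Lemma \ref{lem:samp} and \eqref{eq:bern}, they
differ in $L^2$ from their piecewise constant interpolants by a relative
error $C\eps$. Also, $\nu$ varies by at most $C\eps$ in a cell. The
estimate on the lattice therefore carries over to $\R^d$, and
\eqref{eq:proj} gives
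\begin{equation}\label{eq:D}
\|D+ka\,\nu Q(t_n)V\|_0\le Ck\Theta .
\end{equation}

We now expand
\[
\E_{t_{n+1}}(V^+)=\E_{t_{n+1}}(\tilde V)+2\la D,\tilde V\ra
+2a\la D,M(t_{n+1})\tilde V\ra+\E_{t_{n+1}}(D).
\]
By Lemma \ref{lem:pos} and \eqref{eq:proj} with $s=0,r$, the first term
is at most $(1+Ck)\E_{t_n}(V)$. The second is at most
$Ck(X+\Theta)\|V\|$. For the last term, \eqref{eq:bern} gives
\[
\E_{t_{n+1}}(D)\le C(1+\eps^{2r}h^{-1})\|D\|^2\le Ck\eps(X+\Theta)^2 .
\]
For the third term we note that
\[
\|\tilde V-V\|_{2r}=\|\Pi_{2\eps}(E-I)V\|_{2r}\le Ck\|V\|_{2r+1}
\le C\eps\|V\|_{2r},
\]
so that $a\|M(t_{n+1})\tilde V-M(t_n)V\|_0\le C\eps X$. Using
\eqref{eq:D} and \eqref{eq:pos}, we obtain
\[
a\la D,M(t_{n+1})\tilde V\ra
\le-ckX^2+Ck\big(\|V\|^2+\Theta X+\eps X^2\big).
\]
We add the four bounds, apply Young's inequality, and choose $\eps_0$
small.
\end{proof}

\subsection{Stability and convergence of the B-AMR method}
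We measure the solution in the norm
\[
\tn{u}^2:=\|u\|^2+h^{-1}\|\nabla^ru\|^2 .
\]

\begin{theorem}\label{th:main}
Suppose that the single-grid scheme satisfies {\rm(S1)} and {\rm(S2)},
and that {\rm(a)} or {\rm(b)} holds. There exist $K_0$ and $C$ with the
following property. If $K\ge K_0$ and $h\le1/K_0$, then for every choice
of blending functions of width $K$, the solution of
$u^{n+1}=\T_nu^n+kf^n$ satisfies
\begin{equation}\label{eq:main}
\tn{u^N}^2\le C\Big(\tn{u^0}^2+k\sum_{n<N}\|f^n\|^2\Big)
\qquad\text{for }Nk\le t_* .
\end{equation}
\end{theorem}

\begin{remark}
The forcing is measured in the plain $\ell^2$-norm. The norm of the
solution satisfies $\|u\|\le\tn u\le Ch^{-1/2}\|u\|$, and it is bounded
uniformly in $h$ on samples of a smooth function. Since
\eqref{eq:main} holds for every sequence of blending functions, it also
holds when they are chosen on the basis of the computed solution.
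\hfill\qed
\end{remark}

\begin{proof}
Let $\eps\le\eps_0$ be a constant to be fixed below, and suppose that
$K\ge1/\eps$ and $h\le\eps$. We split $u^n=V^n+y^n+z^n$ into smooth
modes, their aliases, and the rest:
\[
V^n:=\Pi_\eps u^n,\qquad y^n:=(\Pi_\eps^\sharp-\Pi_\eps)u^n,\qquad
z^n:=(I-\Pi_\eps^\sharp)u^n .
\]
By Plancherel's theorem, $\tn{u^n}^2$ is equivalent to
$\E_{t_n}(V^n)+k^{-1}(\|y^n\|^2+\|z^n\|^2)$, with constants depending on
$\eps$. The multipliers $\Xi:=I-\Pi_1$ and $\Xi':=I-\Pi_{\eps/2}$
satisfy
\[
\Xi V^n=0,\qquad\Xi y^n=y^n,\qquad\Xi'z^n=z^n .
\]
We take $K_0$ so large that Lemma \ref{lem:damp} applies to both. Note
that $\Xi$ does not depend on $\eps$.

Let $j^n:=k^{-1}\|[\Pi_\eps^\sharp,\T_n]u^n\|+\|f^n\|$. Applying
$\Pi_\eps^\sharp$ and $I-\Pi_\eps^\sharp$ to the scheme gives
\begin{align}
V^{n+1}+y^{n+1}&=\T_n(V^n+y^n)+O(kj^n),\label{eq:Vy}\\
z^{n+1}&=\T_nz^n+O(kj^n).\label{eq:z}
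\end{align}
For fixed $N$ we introduce the sums
\begin{gather*}
\mathbf X:=k\sum_{n<N}X(V^n)^2,\qquad
\mathbf Y:=\frac1k\sum_{n\le N}\|y^n\|^2,\qquad
\mathbf Z:=\frac1k\sum_{n\le N}\|z^n\|^2,\\
\mathbf J:=k\sum_{n<N}(j^n)^2,\qquad
\mathbf D:=\tn{u^0}^2+k\sum_{n<N}\big(\tn{u^n}^2+\|f^n\|^2\big).
\end{gather*}

We first apply $\Xi'$ to \eqref{eq:z}. Lemma \ref{lem:damp} gives
\begin{equation}\label{eq:Z}
\mathbf Z\le C_\eps(\mathbf J+\mathbf D).
\end{equation}

Next we apply $\Xi$ to \eqref{eq:Vy}. In \eqref{eq:low} we have
$\Xi\tilde V=\Xi g=0$, and so
$\Xi(\nu g)=[\Xi,\nu]g=O(K^{-1}\|g\|)$. Therefore
\[
y^{n+1}=\Xi\T_n\Xi y^n+O\big(k\eps X(V^n)+k\|V^n\|+kj^n\big),
\]
and Lemma \ref{lem:damp} gives
\begin{equation}\label{eq:Y}
\mathbf Y\le C\eps^2\mathbf X+C_\eps(\mathbf J+\mathbf D).
\end{equation}

Equation \eqref{eq:Vy} also shows that $V^{n+1}=\T_nV^n+kF^n$ with
$k\|F^n\|\le C(\|y^n\|+\|y^{n+1}\|+kj^n)$. Summing the estimate of Lemma
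\ref{lem:macro} over $n$, we obtain
\begin{equation}\label{eq:X}
\E_{t_N}(V^N)+c\mathbf X\le C\mathbf Y+C_\eps(\mathbf J+\mathbf D).
\end{equation}

We now fix $\eps$ so small that, after \eqref{eq:Y} is inserted into
\eqref{eq:X}, the term with $\eps^2\mathbf X$ can be absorbed. Then
\eqref{eq:Z}--\eqref{eq:X} give
\begin{equation}\label{eq:all}
\E_{t_N}(V^N)+\mathbf X+\mathbf Y+\mathbf Z\le C(\mathbf J+\mathbf D).
\end{equation}
It remains to bound the commutators. Since
$\N(u^n)\le C(kX(V^n)+\|y^n\|+\|z^n\|)$, Lemma \ref{lem:low}\,(i) implies
\[
\mathbf J\le CK^{-2}(\mathbf X+\mathbf Y+\mathbf Z)+C\mathbf D .
\]
For large $K_0$, the first term is absorbed in \eqref{eq:all}. The
left-hand side of \eqref{eq:all} controls $\tn{u^N}^2$, and so
$\tn{u^N}^2\le C\mathbf D$. The discrete Gronwall inequality yields
\eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:lin}
Under the assumptions of Theorem \ref{th:main}, let $u$ solve
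\eqref{eq:pde} with $u(0)\in H^{2r+1+d}$, and let $u^{n+1}=\T_nu^n$ with
$u^0=u(0)+O(h^{2r})$. Let $\tau^n:=k^{-1}(\T_nu(t_n)-u(t_{n+1}))$ be the
local truncation error. Then, for $Nk\le t_*$,
\[
\|u^N-u(t_N)\|^2\le C\Big(\tn{u^0-u(0)}^2+k\sum_{n<N}\|\tau^n\|^2\Big)
\le C(u)\,h^{2(2r-1)} .
\]
\end{corollary}
\begin{proof}
The error satisfies the scheme with $f^n=\tau^n$. Lemmas \ref{lem:word},
\ref{lem:exp} and \ref{lem:samp} give
$\|\tau^n\|\le Ch^{2r-1}[u(t_n)]_{2r+1}$.
\end{proof}

Strang's linearization argument \cite{St} extends this result to
quasilinear systems $\partial_tu+\sum_jA_j(u)\partial_ju=0$ with smooth
symmetric $A_j$. We consider schemes
$(\mathcal S_\eta v)(x)=\Phi\big((v(x+m\eta))_{|m|\le m_0}\big)$ with
smooth $\Phi$, and define the nonlinear B-AMR step by \eqref{eq:T}, with
$\mathcal S_{h_\ell}$ in place of $S(h_\ell,t)$.

\begin{corollary}\label{cor:nonlin}
Let $u$ be a solution that is smooth on $[0,t_*]$ with values in every
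$H^s$. Suppose that $\mathcal S_\eta$ is accurate of order $2r-1>d/2+1$
in the sense of {\rm(S1)}. Suppose that its linearizations about the
constant states in the range of $u$ satisfy {\rm(S2)} uniformly, and that
they satisfy {\rm(a)} or that {\rm(b)} holds. If $K$ is large, $h$ is
small and $u^0=u(0)+O(h^{2r})$, then
\[
\|u^n-u(t_n)\|\le C(u)\,h^{2r-1}\qquad\text{for }t_n\le t_*,
\]
for every choice of blending functions of width $K$.
\end{corollary}
\begin{proof}
Let $S(\eta,t)$ be the derivative of $\mathcal S_\eta$ at $u(t)$.
Differentiating the accuracy condition with respect to the data shows
that $S$ satisfies (S1) for the linearized equation. Its symbol, and
hence $q$, is that of the constant state $u(x,t)$. Thus Theorem
\ref{th:main} applies to the linear steps $T_\ell$ built from $S$ and
the blending functions that were used.

Let $\|e\|\le Ch^{d/2+1}$. A nonlinear step of level $\ell$ maps
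$u(t)+e$ to
\[
u(t+k_\ell)+T_\ell e+O\big(h^{2r}+h^{-d/2}\|e\|^2\big).
\]
For $G_\ell$, this follows from Taylor's formula and
$\max|e|\le Ch^{-d/2}\|e\|$. It then follows for \eqref{eq:T} by
induction, since both branches have the same leading term
$u(t+k_\ell)$.

As long as the error $e^n$ satisfies $\|e^n\|\le h^{d/2+1}$, we
therefore have $e^{n+1}=\T_ne^n+kf^n$ with
$\|f^n\|\le C(h^{2r-1}+\|e^n\|)$. Theorem \ref{th:main} and Gronwall's
inequality give $\|e^{n+1}\|\le Ch^{2r-1}$. For small $h$ this is below
$h^{d/2+1}$, which closes the induction on $n$.
\end{proof}

Finally, we show that Theorem \ref{th:main} fails if indicator functions
are allowed in place of blending functions. We take $d=L=1$,
$\A=\partial_x$, cubic interpolation, and
\begin{equation}\label{eq:ex}
(Sv)_j=v_j-\tfrac\lambda2(v_{j+1}-v_{j-1})
+\lambda^2(v_{j+1}-2v_j+v_{j-1}).
\end{equation}
For $\lambda\le1/2$ we have
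$|\hat S(\xi)|^2\le1-4\lambda^2\sin^2(\xi/2)$, so this scheme satisfies
(S1), (S2) and (a) with $r=1$.

\begin{proposition}\label{prop:sharp}
Let $J\ge2$, and let $\beta$ be the indicator function of the fine grid
points with indices in $\{0,\dots,2J-1\}+4J\Z$. For every sufficiently
small $\lambda$ there is $\rho>1$, independent of $h$, such that the
step \eqref{eq:T} built from \eqref{eq:ex} satisfies
$\|T_0^n\|\ge\rho^n$ for all $n$.
\end{proposition}
\begin{proof}
On $4J$-periodic sequences we have the matrix expansion
$T_0=\mathsf P+\lambda\mathsf M+O(\lambda^2)$, where
$\mathsf P=\beta+(1-\beta)I_0R_0$. Call a point \emph{free} if its index
is even or if it lies in a patch. The matrix $\mathsf P$ keeps the values
at free points and recomputes the others by interpolation. It is thus a
projection, and the free values are coordinates on its range. On this
range,
\[
(\mathsf{PM}v)_j=
\begin{cases}
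v_{j-1}-v_{j+1},&j\text{ in a patch},\\
\frac12(v_{j-2}-v_{j+2}),&j\text{ even and outside the patches}.
\end{cases}
\]
The only value that occurs here and is not free is
$v_{-1}=\frac9{16}(v_{-2}+v_0)-\frac1{16}(v_{-4}+v_2)$, in the row
$j=0$. The trace of $\mathsf{PM}$ on the range of $\mathsf P$ is
therefore $9/16$, and there is an eigenvalue $\mu$ with
$\operatorname{Re}\mu>0$.

The eigenvalue $1$ of $\mathsf P$ is semisimple, so $T_0$ has an
eigenvalue $1+\lambda\mu+o(\lambda)$ \cite[Sec.~II.2.3]{Ka}. Its modulus
$\rho$ exceeds one for small $\lambda$. Multiplying the periodic
eigenvector by slowly varying cut-off functions shows that this
eigenvalue belongs to the spectrum of $T_0$ on $\ell^2$.
\end{proof}

The growth $\rho^{t/k}$ is incompatible with \eqref{eq:main} as
$h\to0$. The example does not exclude that sharp interfaces are stable
for particular schemes and patches.

\section{Conclusion}
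We have proved that the Berger--Oliger method with blended
synchronization is stable and converges at full order, in any dimension
and under arbitrary regridding. For scalar equations and Kreiss--Oliger
dissipation, the blending layer needs only a fixed number of cells. With
sharp interfaces, the same hypotheses on the scheme do not imply
stability.

The result has several limits. The constants $K_0$ and $C$ are not
explicit and depend on the number of levels. We do not know whether the
exponent in condition (b) is optimal. Assumptions (S1) and (S2) exclude
schemes whose dispersion dominates their dissipation, such as
fourth-order differences with sixth-order dissipation. We have not
treated physical boundaries. The coupling is not conservative, and we
make no claim about solutions with shocks.

\section{Appendix: Sampling and Commutator Inequalities}\label{sec:app}
We record two standard facts. For a continuous function $\psi$, let
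$\bar\psi$ be the function that equals $\psi(x)$ on the cell
$x+[0,h_L)^d$, $x\in\Lat_L$. Then $\|\bar\psi\|_0=\|\psi\|$.

\begin{lemma}\label{lem:samp}
We have $\|\psi\|\le C[\psi]_0$ and
$\|\psi-\bar\psi\|_0\le Ch[\psi]_1$. If an operator $F$ on grid
functions has bounded coefficients and stencils of radius $Ch$, and
annihilates polynomials of degree less than $s$, then
$\|F\psi\|\le Ch^s[\psi]_s$.
\end{lemma}
\begin{proof}
On a ball $\omega$ of radius $Ch$, the scaled Sobolev inequality reads
\[
h^d\sup_\omega|\phi|^2\le C\Big(\|\phi\|_{L^2(\omega)}^2
+h^{2d}\sum_{|\alpha|=d}\|\partial^\alpha\phi\|_{L^2(\omega)}^2\Big).
\]
By Taylor's formula, $|F\psi(x)|$ is at most $Ch^s$ times the supremum
of the derivatives of order $s$ on such a ball about $x$. We apply the
inequality to these derivatives and sum over $x$, using the bounded
overlap of the balls. The first two claims follow in the same way with
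$s=0$ and $s=1$.
\end{proof}

\begin{lemma}\label{lem:fried}
Let $h\le\eps\le1$. If $\mathcal D$ is a differential operator of order
$m$ whose coefficients are bounded together with all derivatives, then
\[
\|[\mathcal D,\Pi_\eps]\psi\|_s\le C\|\psi\|_{s+m-1}\quad\text{and}\quad
\|[E(t+k,t),\Pi_\eps]\psi\|_s\le Ck\|\psi\|_s .
\]
\end{lemma}
\begin{proof}
The scalar symbols $\omega\mapsto\varphi(h\omega/\eps)$ form a bounded
family of order zero. The commutators with $\mathcal D$ thus form a
bounded family of order $m-1$; this is Friedrichs' lemma
\cite[Ch.~II]{Ta}. The second bound follows from the first and
\[
[E(t+k,t),\Pi_\eps]=-\int_t^{t+k}E(t+k,t')\,[\A(t'),\Pi_\eps]\,E(t',t)\,dt'.
\qedhere
\]
\end{proof}

\end{document}
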